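\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fG}{\mathfrak G}
\newcommand{\wh}{\widehat}
\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}

\newcommand\bList{\begin{list}{}{\leftmargin2em\labelwidth1.5em
\labelsep.5em\topsep.3ex\itemsep-.2ex}}
\newcommand\eList{\end{list}}

\title{\bf Density of quasi-periodicity \\
in relative quasi-periodic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
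\noindent
In a system with a compact symmetry group, the motions that lie over a
quasi-periodic torus of the reduced system need not be quasi-periodic.
Whether a small perturbation can make them so has been studied near
systems with constant coefficients, and globally for two reduced
frequencies. We answer this question for any number of frequencies and
any compact connected group, with no smallness assumption. Among the
invariant vector fields whose reduced flow is conjugate to a linear one,
those with quasi-periodic dynamics are $C^\infty$-dense if the relative
torus is a flat bundle, in particular if it is trivial, and do not exist
otherwise. The perturbations are allowed to change the reduced vector
field. The proof gives more: on a flat bundle with semisimple group and at
least three frequencies, the conjugacy class of \emph{every} such vector
field with nonzero reduced frequency vector is dense, up to the choice of
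the time unit. For three frequencies we also prove that reducible
reconstruction equations are dense when the reduced vector field is kept
fixed and its frequency vector is Baire generic.
\end{abstract}

\section{Introduction}

\subsection{The reconstruction of quasi-periodic motions}

Consider a vector field which is invariant under a free action of a
compact connected Lie group $G$. A {\it relative quasi-periodic torus} is
the preimage $\cR$ of a $k$-dimensional invariant torus of the reduced
system on which the flow is conjugate to a linear one. For $k=0$ and $k=1$
all motions in $\cR$ are quasi-periodic, by results of Field \cite{field}
and Krupa \cite{krupa}. For $k\ge2$ this can fail because of small
divisors \cite{zung}.

Zenkov and Bloch \cite{zenkov} related quasi-periodicity in $\cR$ to the
reducibility of the reconstruction equation. Fass\`o, Garc\'{\i}a-Naranjo
and Giacobbe \cite{FGG} gave a geometric criterion, the existence of
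commuting invariant lifts of the generators of the reduced torus, and
described the resulting fibration of $\cR$ by invariant tori. They observe
that both conditions are hard to verify outside a perturbative regime, and
they leave open the case in which $\cR$ is a nontrivial bundle. Two
questions thus remain. Which relative tori can carry quasi-periodic
dynamics? On those that can, is every system close to a quasi-periodic
one?

The second question has been much studied for a fixed linear reduced flow,
in the language of quasi-periodic cocycles. For Diophantine frequencies
and near constant coefficients, reducible systems are dense
\cite{krikorian-ast} although, for $G=SO(3)$, the generic analytic one is
uniquely ergodic \cite{eliasson}. Away from constant coefficients the main
result is Krikorian's global density theorem \cite{krikorian}, for
$G=SU(2)$ and a set of frequencies of full measure. Karaliolios extended
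it to semisimple groups \cite{karaliolios}; see also
\cite{karaliolios-note,HPZ} for recent work on $SO(3)$. All these global
results concern cocycles over a rotation of the circle, that is, $k=2$,
because they rest on a renormalization by continued fractions. We know of
no global $C^\infty$ density theorem for $k\ge3$.

\subsection{Our results}

We answer both questions, for all $k$ and all $G$, in the class of
invariant vector fields whose reduced flow is smoothly conjugate to a
linear one. If the bundle $\cR$ has no flat connection, then no vector
field in this class is quasi-periodic. If it has one, then quasi-periodic
vector fields are $C^\infty$-dense in the class (Theorem 1).

For $k\ge3$ this follows from a stronger fact. If $G$ is semisimple and
$\cR$ is flat, take any two vector fields in the class, the second with
nonzero reduced frequency vector. Then an arbitrarily small perturbation
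makes the first smoothly and equivariantly conjugate to a constant
multiple of the second (Theorem 2). Thus every type of dynamics that
occurs at all occurs densely.

For $k\le3$ and a trivial bundle we can also keep the reduced vector field
fixed. We prove that reducible reconstruction equations are dense for a
residual set of frequency vectors (Theorem 3). This is a global density
theorem in Krikorian's sense with three frequencies.

\subsection{Comments}

In Theorems 1 and 2 the reduced vector field is perturbed too. This is the
natural class of perturbations of a system with symmetry, and for generic
frequencies the reduced flow in Theorem 1 changes only by a smooth
conjugacy. But this conjugacy need not be close to the identity. We
therefore do not settle the density problem with a \emph{fixed} linear
reduced vector field for $k\ge4$, nor for $k=3$ and Diophantine
frequencies.

The proof is an induction on $k$ and uses neither a KAM iteration nor
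renormalization. We slice $\cR$ by relative tori with $k-1$ frequencies,
make one slice quasi-periodic, and add a transversal drift. The drift is
taken much slower near that slice than elsewhere. The orbits then spend a
long time in a region where the dynamics is explicit, and there a sequence
of very weak resonant pulses can replace the return map by any other in
its homotopy class. The difficulty is that only modes of very high order
can be brought into resonance at a small cost. We build the required maps
out of such modes by product formulas whose accuracy beats the growth of
the derivatives.

Several ingredients are borrowed. Resonant pulses and high order product
formulas for commutators are standard in control theory, see
\cite{childs}. Periodic approximation of cocycles is a familiar tool for
Liouville frequencies, see e.g. \cite{AFK}. Limits of conjugates of torus
actions are the setting of the constructions of Anosov and Katok \cite{AK}
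and of Fathi and Herman \cite{FH}. There one builds examples as such
limits, whereas here we must show that a \emph{given} system is one.

\section{Density theorems}

\subsection{Statements}

Let $G$ be a compact connected Lie group with Lie algebra $\g$, and let
$\pi:\cR\to\wh\cR$ be a principal $G$-bundle whose base is diffeomorphic
to $\T^k=(\R/\Z)^k$, $k\ge1$. Everything is $C^\infty$ and $G$ acts on the
right. An {\it automorphism} of $\cR$ is a $G$-equivariant diffeomorphism,
and a {\it gauge transformation} is an automorphism that projects to the
identity. The bundle is {\it flat} if it admits a flat principal
connection. Trivial bundles are flat.

By {\it angles} we mean a diffeomorphism $\p:\wh\cR\to\T^k$. We write
$\wh X$ for the reduced vector field of a $G$-invariant vector field $X$,
and we say that $\wh X$ is {\it linear} if it is constant in some angles.
Let
$$
  \cX=\{X:\ X \text{ is a $G$-invariant vector field on }\cR
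        \text{ and $\wh X$ is linear}\}\,,
$$
with the $C^\infty$ topology. Once a basis of $H^1(\wh\cR,\Z)$ is fixed,
each $X\in\cX$ has a well defined vector of reduced frequencies
$\omega(X)\in\R^k$. It is the rotation vector of $\wh X$, so it depends
continuously on $X\in\cX$.

We call $X$ {\it quasi-periodic} if there is a torus $\cT$ of
automorphisms of $\cR$, acting transitively on $\wh\cR$, whose Lie algebra
$\ft$ contains $X$. By Lemma \ref{l:flat} below, $X$ then belongs to $\cX$
and the orbits of $\cT$ are the fibers of a fibration of $\cR$ by
invariant tori of dimension at most $k+\rank G$. On all of them the flow
is linear, with the same frequencies.

\begin{theorem}\label{th1}
The following conditions are equivalent:
\bList
\item[i.] The bundle $\cR$ is flat.
\item[ii.] Some $X\in\cX$ with nonresonant $\omega(X)$ has an
equicontinuous flow.
\item[iii.] The quasi-periodic vector fields are dense in $\cX$.
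\eList
If they hold, there is a residual set $\Omega\subset\R^k$ such that every
$X\in\cX$ with $\omega(X)\in\Omega$ is a limit of quasi-periodic vector
fields $X_j$ with $\omega(X_j)=\omega(X)$.
\end{theorem}

\begin{theorem}\label{th2}
Assume that $k\ge3$, $G$ is semisimple and $\cR$ is flat. Let
$X^\circ\in\cX$ be any vector field with $\omega(X^\circ)\ne0$. Then the
set
$$
  \{\,c\,F_*X^\circ:\ c>0,\ F \text{ an automorphism of }\cR\,\}
$$
is dense in $\cX$.
\end{theorem}

The proofs are in Section \ref{s:proof}.

\subsection{Comments on Theorem 1}

A quasi-periodic vector field can be moved freely inside $\ft$. Hence in
condition iii.\ we may require that all the frequencies, internal and
external, form a Diophantine vector. We may instead require that the flow
be periodic.

If $\cR$ is an invariant submanifold of a larger phase space, a small
invariant perturbation on $\cR$ extends to a small invariant perturbation
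of the whole system. So Theorem \ref{th1} applies to any relative
quasi-periodic torus of any system with a free action of $G$.

Condition ii.\ shows that the obstruction does not depend on our
definition of quasi-periodicity. On a bundle which is not flat, no flow
over a nonresonant linear flow is even equicontinuous.

\subsection{Comments on Theorem 2}

Consider a property of vector fields in $\cX$ that is preserved by
automorphisms and by changes of the time unit. By Theorem \ref{th2}, if
one vector field with $\omega\ne0$ has the property, then a dense set of
vector fields has it. In particular, no such property can hold on a
nonempty open subset of $\cX$ and fail on another.

The proof uses only that the restrictions of $\cR$ to subtori of
codimension one are flat. Theorem \ref{th2} therefore holds also for every
$SU(2)$-bundle over $\T^4$, since $SU(2)$-bundles over $\T^3$ are trivial.

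\section{Comparison with reducibility}

\subsection{Density of reducible reconstruction equations}

On the trivial bundle $\T^k\times G$, an invariant vector field with
constant reduced vector field is a system
\begin{equation}\label{rec}
  \dot\p=\omega\,,\qquad \dot g=\xi(\p)\,g\,,
\end{equation}
with $\xi\in C^\infty(\T^k,\g)$. Here and below $G$ is regarded as a group
of unitary matrices. The pair $(\omega,\xi)$ is {\it reducible} if there
are $a\in C^\infty(\T^k,G)$ and $\rho\in\g$ such that
\begin{equation}\label{red}
  \xi=a\rho a^{-1}+(\omega\cdot\partial a)\,a^{-1}\,,
\end{equation}
that is, if the substitution $g=a(\p)h$ gives $\dot h=\rho h$. Reducible
systems are quasi-periodic.

\begin{theorem}\label{th3}
Let $k\le3$ and let $G$ be any compact connected Lie group. There is a
residual set of vectors $\omega\in\R^k$ for which the maps $\xi$ such that
$(\omega,\xi)$ is reducible are dense in $C^\infty(\T^k,\g)$.
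\end{theorem}

The residual sets in Theorems \ref{th1} and \ref{th3} come from Baire's
theorem, and we do not claim that they have positive measure.

\subsection{Examples}

\noindent{\it Example 1. }
A circle bundle over $\T^2$ with nonzero Euler class, and an
$SU(2)$-bundle over $\T^4$ with nonzero second Chern class, are not flat.
They carry no quasi-periodic vector field.

\vskip2mm\noindent{\it Example 2. }
The matrices $\mathrm{diag}(1,-1,-1)$ and $\mathrm{diag}(-1,1,-1)$ commute
and are the holonomies of a flat $SO(3)$-bundle over $\T^2$. The bundle is
nontrivial, because their lifts to $SU(2)$ anticommute. By Theorem
\ref{th1}, quasi-periodic vector fields are dense on it. This example also
shows that commuting lifts do not force the bundle to be trivial. The
implication to that effect in \cite[Theorem 3]{FGG} requires the phases of
the lifts to lie in a common torus of $G$, which is automatic for $U(n)$
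and $SU(n)$ but not in general (see \cite{BFM}). Lemma \ref{l:flat}
obtains quasi-periodicity without that assumption.

\vskip2mm\noindent{\it Example 3. }
Let $k\ge3$ and $\cR=\T^k\times SO(3)$. Eliasson \cite{eliasson} proved
that there exist uniquely ergodic systems of the form (\ref{rec}). By
Theorem \ref{th2}, uniquely ergodic vector fields are dense in $\cX$.
Next, suspend the map
$$
  (x,g)\mapsto(x+\alpha,R_{4\pi x_1}g)\,,\qquad
  (x,g)\in\T^{k-1}\times SO(3)\,,
$$
where $R_\theta$ is the rotation by $\theta$ about a fixed axis. The loop
$x_1\mapsto R_{4\pi x_1}$ is contractible, so the suspension is a vector
field in $\cX$. Its derivatives grow linearly in time, and its rescaled
conjugates are dense as well.

\section{Proof of the theorems}
\label{s:proof}

Fix an integer $r\ge1$. It suffices to prove the density statements in the
$C^r$ norm $\|\cdot\|_r$, and `small' will refer to this norm. Coordinates
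are always fixed before the perturbations measured in them are chosen. A
small change of the reduced vector field is realized by adding its
horizontal lift for some fixed connection.

On a principal $G$-bundle $Q$, we identify a gauge transformation
$q\mapsto q\,M(q)$ with the equivariant function $M:Q\to G$. Composition
becomes the pointwise product. Similarly, the space $\fG$ of vertical
invariant vector fields is identified with the space of equivariant
functions $\zeta:Q\to\g$. The time-one map of $\zeta$ is the pointwise
exponential $\exp\zeta$. If $Y$ is an invariant vector field, its Lie
bracket with $\zeta$ is the derivative $Y\!\cdot\zeta$ of the function
$\zeta$ along $Y$. The symbol $[\ ,\ ]$ between such functions denotes the
pointwise commutator.

\subsection{Commuting lifts and return maps}

\begin{lemma}\label{l:flat}
\
\bList
\item[i.] A torus $\cT$ of automorphisms which is transitive on $\wh\cR$
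acts freely on $\cR$, has dimension at most $k+\rank G$, and acts on
$\wh\cR$ by translations in suitable angles.
\item[ii.] If $\wh X$ is linear and $X$ is horizontal for a flat
connection, then $X$ is quasi-periodic.
\eList
\end{lemma}

\begin{proof}
i. The group $\cT\times G$ is transitive on $\cR$ and commutes with $\cT$.
So an element of $\cT$ with a fixed point is the identity. Let $K$ be the
subgroup of $\cT$ that acts trivially on $\wh\cR$. The torus $\cT/K$ acts
freely and transitively on $\wh\cR$, which gives the angles. For a fixed
$p_0\in\cR$, the formula $\kappa(p_0)=p_0\,\iota(\kappa)$ defines an
embedding $\iota$ of $K$ as a closed abelian subgroup of $G$. Hence
$\dim K\le\rank G$.

ii. Take angles in which $\wh X$ is constant, and let $S_1,\dots,S_k$ be
the horizontal lifts of $\partial_{\p_1},\dots,\partial_{\p_k}$. They
commute with each other and with the infinitesimal generators of $G$.
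Together with a basis of these generators they form a frame on $\cR$,
which we declare orthonormal. The flows of the $S_j$ are then isometries.
They generate a connected abelian subgroup of the compact Lie group of all
isometries, and its closure is the required torus.
\end{proof}

Let now $t$ be one of the angles and let $Q=\{t=t_0\}$. Suppose that $X$
is invariant and that along its flow $\dot t=f(t)$, for a positive
function $f$. The return time to $Q$ is then constant and the return map
is an automorphism of $Q$. More generally, the flow defines a {\it passage
map} between any two levels of $t$.

\begin{lemma}\label{l:return}
\
\bList
\item[i.] If two such vector fields $X$ and $X^\circ$, possibly with
different functions $f$, have the same return map to $Q$, then
$X=cF_*X^\circ$ for some $c>0$ and some automorphism $F$.
\item[ii.] Let $J$ be a short interval of values of $t$ that ends at
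$t_0$. For every vertical invariant vector field $\zeta$ on $Q$ there is a
vertical invariant vector field $Z$, supported over the interior of $J$,
such that the return map of $X+Z$ is $\exp\zeta$ composed on the left with
that of $X$. Moreover $\|Z\|_r\le C\|\zeta\|_r$, where $C$ depends only on
the restriction of $X$ over $J$.
\eList
\end{lemma}

\begin{proof}
i. Let $T$ and $T^\circ$ be the return times and $c=T^\circ/T$. Define $F$
by $F(\Phi^{X^\circ}_{cs}(q))=\Phi^X_s(q)$ for $q\in Q$ and $s\in\R$,
where $\Phi^X_s$ is the flow of $X$. The map $F$ is well defined and
bijective because the return maps agree. It is an equivariant local
diffeomorphism.

ii. Use the flow to identify the part of $\cR$ over $J$ with $Q\times J$,
so that $X=f(t)\partial_t$. Take $Z=f(t)\beta(t)\zeta$, where $\beta$ is
supported in the interior of $J$ and $\int\beta=1$.
\end{proof}

\subsection{Periodic reduced flows in low dimension}

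In this subsection $G$ is semisimple, $\widetilde G$ is its universal
cover, $T_0$ is a maximal torus of $\widetilde G$ and $\mathfrak a$ is an
open alcove in the Lie algebra of $T_0$. An element is {\it regular} if
its centralizer has dimension $\rank G$. We use two standard facts
\cite[Chapter V]{BtD}. The non-regular elements form a finite union of
smooth images of compact manifolds of dimension $\dim G-3$. The map
$(gT_0,a)\mapsto g\exp(a)g^{-1}$ is a diffeomorphism of
$\widetilde G/T_0\times\mathfrak a$ onto the set of regular elements of
$\widetilde G$.

Let $b$ be the average of the vertices of $\mathfrak a$. It is a rational
combination of coroots, so $\exp b$ has finite order. For a regular
$x=g\exp(a)g^{-1}$ put
$$
  \log x=\Ad_g a\,,\qquad \ell(x)=\Ad_g(a-b)\,.
$$
These maps are smooth and equivariant under conjugation, and their values
commute with $x$.

The map $\ell$ is also invariant under the center. Indeed, let
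$z=\exp\gamma$ be central. Then $\mathfrak a+\gamma$ is an alcove, so there
are an element $w=\Ad_n$ of the Weyl group and $\gamma'\in\ker\exp$ such
that $\sigma(a)=w(a+\gamma)+\gamma'$ maps $\mathfrak a$ onto itself. This
affine map fixes $b$. Since $z\exp a=n^{-1}\exp(\sigma(a))\,n$, we get
$$
  \ell(z\exp a)=w^{-1}\big(\sigma(a)-\sigma(b)\big)=a-b\,.
$$
Thus $\ell$ descends to the regular elements $x$ of $G$, and
$x\exp(-\ell(x))$ is conjugate to the image of $\exp b$ in $G$.

\begin{lemma}\label{l:log}
Let $\wh X=\partial_{\p_1}$. Assume that either
\bList
\item[a.] $k\le3$, $G$ is simply connected and $\cR$ is trivial, or
\item[b.] $k=2$.
\eList
Then, after an arbitrarily small vertical perturbation, $X=S+H$, where $S$
and $H$ are commuting invariant vector fields, $H$ is vertical and the
flow of $S$ is periodic. In case a.\ its period is one.
\end{lemma}

\begin{proof}
The time-one map of $X$ is a gauge transformation $M$, and the function
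$M$ is constant along the flow of $X$. In both cases the bundle is trivial
over $\{\p_1=0\}$. There $M$ is given by a map from a torus of dimension
at most two to $G$. By Sard's theorem there are arbitrarily small
constants $\zeta\in\g$ such that the product of $\exp\zeta$ with this map
takes only regular values. By Lemma \ref{l:return}.ii we may therefore
assume that $M$ is regular everywhere.

Put $H=\log M$ in case a.\ and $H=\ell(M)$ in case b. Then $H$ is a
vertical invariant vector field and $X\!\cdot H=0$. So the time-one map of
$S=X-H$ is $M\exp(-H)$. This is the identity in case a., and has finite
order in case b.
\end{proof}

\begin{lemma}\label{l:two}
If $k\le2$ and $G$ is semisimple, the quasi-periodic vector fields are
dense in $\cX$.
\end{lemma}

\begin{proof}
Let $X\in\cX$. We may perturb $\omega(X)$ to a nonzero rational vector.
After a linear change of angles and a rescaling of time,
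$\wh X=\partial_{\p_1}$. If $k=1$, then $X$ is horizontal for a
connection, which is necessarily flat, and Lemma \ref{l:flat} applies.

If $k=2$, write $X=S+H$ as in Lemma \ref{l:log}. Averaging over the flow
of $S$ we get an invariant lift $V$ of $\partial_{\p_2}$ that commutes with
$S$. For $\e\neq0$, the vector fields $S$ and $V+H/\e$ are commuting
invariant lifts of $\partial_{\p_1}$ and $\partial_{\p_2}$. They define a
flat connection for which
$$
  X+\e V=S+\e\,(V+H/\e)
$$
is horizontal. Apply Lemma \ref{l:flat} and let $\e\to0$.
\end{proof}

\subsection{Proof of Theorem 3}

Assume first that $G$ is simply connected. We show by induction on $k\le3$
that the reducible pairs are dense in $\R^k\times C^\infty(\T^k,\g)$. For
$k=1$ all pairs with $\omega\ne0$ are reducible, by Floquet's theorem.

Let $k=2$ or $3$. Rescalings of time, linear changes of angles and changes
of trivialization are homeomorphisms of the space of pairs that preserve
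reducibility. So it suffices to approximate a pair with
$\omega=(1,0,\dots,0)$. Write the corresponding vector field, slightly
perturbed, as $S+H$ according to Lemma \ref{l:log}.a. Transporting a
section over $\{\p_1=0\}$ by the flow of $S$ gives a trivialization in
which $S=\partial_{\p_1}$. In it the pair is $(\omega,H)$, with $H$
independent of $\p_1$. By induction, the pair $(0,H)$ on $\T^{k-1}$ is a
limit of reducible pairs $(\omega',H')$. The pairs $((1,\omega'),H')$ on
$\T^k$ are reducible and tend to $(\omega,H)$.

Let now $(\mathcal U_j)$ be a countable basis of nonempty open sets of
$C^\infty(\T^k,\g)$. Let $O_j$ be the set of $\omega$ such that
$(\omega,\xi)$ is reducible for some $\xi\in\mathcal U_j$. We have just
seen that $O_j$ is dense. It is open, because for fixed $a$ and $\rho$ the
right hand side of (\ref{red}) is continuous in $\omega$. The intersection
of the $O_j$ is the required residual set.

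A general $G$ is covered by the product of a torus and a simply connected
compact group, and (\ref{rec}) splits accordingly. The component of $\xi$
in the center of $\g$ can be approximated by a trigonometric polynomial,
which is reducible whenever $\omega$ is nonresonant. Nonresonant vectors
form a residual set, so the theorem follows. \qed

\subsection{Steering near a quasi-periodic slice}

In this subsection $G$ is semisimple and $Q\to\T^n$ is a principal
$G$-bundle with $n\ge2$. We are given a torus $\cT$ of automorphisms of
$Q$ that acts on $\T^n\ni\p$ by translations, transitively.

The gauge transformations that commute with $\cT$ are the equivariant
functions which are constant on the orbits of $\cT$. Evaluation at a point
identifies them with the centralizer of $\iota(K)$ in $G$, in the notation
of Lemma \ref{l:flat}. So they form a compact Lie group. We adjoin to
$\cT$ a maximal torus of this group, and we may thus assume that
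\begin{equation}\label{maximal}
  \text{every $\zeta\in\fG$ that commutes with $\cT$ belongs to $\ft$.}
\end{equation}

A {\it weight} is a linear form $\lambda$ on $\ft$ with integer values on
$\ker\exp$. Put
$$
  \fG_\lambda=\{z\in\fG\otimes\mathbb C:\
     Y\!\cdot z=2\pi i\lambda(Y)z\ \text{ for all } Y\in\ft\}\,.
$$
Averaging against the characters of $\cT$ expands every $\zeta\in\fG$ in a
Fourier series $\sum\zeta_\lambda$, with $\zeta_\lambda\in\fG_\lambda$.
Integration by parts shows that every $C^s$ norm of $\zeta_\lambda$ decays
faster than any power of $|\lambda|$. Each $m\in\Z^n$ is a weight, by
$m(Y)=m\cdot\wh Y$, and multiplication by $e^{2\pi i m\cdot\p}$ maps
$\fG_\lambda$ to $\fG_{\lambda+m}$. Real parts and complex conjugates
refer to the real form $\g$ of $\g\otimes\mathbb C$.

We call $Y\in\ft$ {\it Diophantine} if
$|\lambda(Y)|\ge\gamma|\lambda|^{-\nu}$ for some $\gamma,\nu>0$ and all
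weights $\lambda\ne0$. Diophantine elements are dense in $\ft$.

\begin{lemma}\label{l:nf}
Let $X_t$ be a smooth family of invariant vector fields on $Q$, defined
for $t$ near $0$. Assume that $X_0=Y\in\ft$ is Diophantine and that
$\wh X_t=\wh Y$ for all $t$. Then there are a smooth family of gauge
transformations $B_t$ and a polynomial curve $Y(t)$ in $\ft$, with
$\wh{Y(t)}=\wh Y$, such that
$$
  (B_t)_*X_t=Y(t)+O(t^{r+1})\,.
$$
\end{lemma}

\begin{proof}
Suppose that, for some $j\ge1$, the family has been brought to the form
$Y(t)+t^j\zeta+O(t^{j+1})$, with $Y(0)=Y$ and $\zeta\in\fG$. For $j=1$
this holds with $Y(t)=Y$. Since $Y$ is Diophantine, the series
$u=\sum_{\lambda\ne0}\zeta_\lambda/(2\pi i\lambda(Y))$ defines an element
of $\fG$, and $\zeta=\zeta_0+Y\!\cdot u$. By (\ref{maximal}),
$\zeta_0\in\ft$. The push-forward by $\exp(-t^ju)$ transforms the family
into $Y(t)+t^j\zeta_0+O(t^{j+1})$. We stop after $r$ steps.
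\end{proof}

The next lemma approximates a gauge transformation by a product of modes
whose order is a large power of the number of factors.

\begin{lemma}\label{l:word}
Let $\Psi$ be a gauge transformation that can be joined to the identity by
a smooth path of gauge transformations, and let $\delta>0$. There are a
finite set $\Lambda$ of weights and a constant $C$ with the following
property. For every large integer $N$ and every $m\in\Z^n$ with
$|m|\le2N^{r+1}$, there are $L\le CN$ elements
$z_i\in\fG_{\lambda_i+m}$, with $\lambda_i\in\Lambda$, such that
$$
  \big\|\exp(\re z_L)\cdots\exp(\re z_1)-\Psi\big\|_r<\delta\,.
$$
\end{lemma}

\begin{proof}
Subdividing the path, we write $\Psi$ as a finite product of exponentials
of elements of $\fG$. It suffices to treat one factor $\exp\zeta$. Since
$[\g,\g]=\g$, a partition of unity shows that $\zeta$ is a finite sum of
commutators of elements of $\fG$. Truncate the Fourier series of these
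elements. Up to an arbitrarily small error, $\zeta$ is then a finite sum
of terms $\re[z,\overline{z'}]$, where each of $z,z'$ belongs to some
$\fG_\lambda$. Let $\Lambda$ be the set of the weights that occur.

Introduce an auxiliary angle $u\in\T$ and put $E=e^{2\pi iu}$. Expanding
the real parts one checks that
\begin{equation}\label{identity}
  \re[z,\overline{z'}]
  =[\re(Ez),\re(Ez')]+[\re(iEz),\re(iEz')]\,.
\end{equation}
So $\zeta$, which does not depend on $u$, is a homogeneous quadratic Lie
polynomial in finitely many functions $A_1,\dots,A_q$ on $Q\times\T$. Each
of them has the form $\re(Ez)$ with $z\in\fG_\lambda$, $\lambda\in\Lambda$.

Let $p=2r(r+1)+2$. Consider the free associative algebra on the letters
$A_1,\dots,A_q$, truncated above degree $p$. In it, the one-parameter
groups $\exp(cA_j)$ generate the connected Lie group whose Lie algebra is
generated by the letters. This group contains $\exp\zeta$. Hence there are
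finitely many real numbers $c_i$ and indices $j_i$ such that
$\prod_i\exp(c_iA_{j_i})=\exp\zeta$ in the truncated algebra. Replace each
$A_j$ by $\sigma A_j$, with $\sigma$ real. In the Banach algebra of matrix
valued $C^r$ functions on $Q\times\T$ we obtain
$$
  P_\sigma:=\prod_i\exp(\sigma c_iA_{j_i})
  =\exp(\sigma^2\zeta)+O(\sigma^{p+1})\,.
$$
We give this algebra a submultiplicative norm with $\|1\|=1$, and take
$\sigma=N^{-1/2}$. Both $P_\sigma$ and $\exp(\zeta/N)$ have norm at most
$1+O(1/N)$. A telescopic sum then gives
$$
  \|P_\sigma^N-\exp\zeta\|_{C^r(Q\times\T)}=O\big(N^{1-(p+1)/2}\big)\,.
$$
Finally substitute $u=m\cdot\p$. This multiplies $C^r$ norms by at most
$O((1+|m|)^r)=O(N^{r(r+1)})$, so the error becomes $O(N^{-1/2})$. The
product $P_\sigma^N$ has $O(N)$ factors, and after the substitution each
of them has the required form.
\end{proof}

We now realize such a product as a passage map.

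\begin{lemma}\label{l:control}
Let $J$ be a compact interval and $I$ an interval in its interior. Let
$Y:J\to\ft$ be a smooth curve with $\wh{Y(t)}=\omega'$ independent of $t$.
Let $\Psi$ and $\delta$ be as in Lemma \ref{l:word}. Then there are
$\mu_0>0$ and a gauge transformation $\Psi'$, with
$\|\Psi'-\Psi\|_r<\delta$, that have the following property.

Let $\tau\in\cT$, and let $f$ be a smooth positive function on $J$ which
equals a constant $\mu\le\mu_0$ on $I$. Then there is an invariant vector
field $Z$ on $Q\times J$, tangent to the slices $Q\times\{t\}$ and
supported in $Q\times I$, such that $\|Z\|_r<\delta$ and the passage map
of
$$
  f(t)\,\partial_t+Y(t)+Z
$$
across $J$ is $\tau\circ\Psi'$.
\end{lemma}

\begin{proof}
Let $N$ be large and $R=N^{r+1}$. Below, $C$ denotes constants independent
of $N$. Since $n\ge2$, there is a vector of length $R$ in $\R^n$
orthogonal to $\omega'$. Let $m$ be a nearest point of $\Z^n$. Then
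$$
  R/2\le|m|\le2R\,,\qquad |m\cdot\omega'|\le C\,.
$$
Take $z_1,\dots,z_L$ from Lemma \ref{l:word}. Put $\kappa_i=\lambda_i+m$
and
$$
  \Psi'=\exp(\re z_L)\cdots\exp(\re z_1)\,.
$$
Choose $W\in\ft$ with $\wh W=m/|m|$ and $|W|\le C$. Since the $\lambda_i$
belong to a fixed finite set and $m(Y(t))=m\cdot\omega'$, for large $N$ we
have
\begin{equation}\label{bounds}
  \kappa_i(W)\ge R/3\,,\qquad \|\kappa_i(Y(\cdot))\|_{C^r(J)}\le C\,.
\end{equation}

Divide $I$ into equal consecutive intervals $I_0,\dots,I_L$, and let
$I_i'$ be the middle third of $I_i$. Choose functions $\chi_i$ supported
in the interior of $I_i$, equal to one on $I_i'$, with
$\|\chi_i\|_r\le CN^r$. Choose also functions $\beta_i$ supported in
$I_i'$, with $\int\beta_i=1$. Define
$$
  Y'(t)=Y(t)
   -\sum_{i=1}^L\chi_i(t)\,\frac{\kappa_i(Y(t))}{\kappa_i(W)}\,W
   +\mu\,\beta_0(t)\,U\,,
$$
where $U\in\ft$ will be specified shortly. The terms of the sum have
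disjoint supports. By (\ref{bounds}) its $C^r$ norm is
$O(N^r/R)=O(1/N)$. We now fix $N$ so that this norm is less than
$\delta/2$. By construction, the $i$-th mode is resonant on $I_i'$:
\begin{equation}\label{resonance}
  \kappa_i(Y'(t))=0\qquad\text{for } t\in I_i',\quad i=1,\dots,L\,.
\end{equation}

Let $J=[t_-,t_+]$. The passage map of $f\partial_t+Y'(t)$ from $t_-$ to
$t$ is
$$
  \tau(t)=\exp\int_{t_-}^t\frac{Y'(s)}{f(s)}\,ds\ \in\ \cT\,.
$$
The last term of $Y'$ contributes the factor $\exp U$ to $\tau(t_+)$. So
we can choose $U$, in a fixed bounded subset of $\ft$, such that
$\tau(t_+)=\tau$. By (\ref{resonance}), for $t\in I_i'$ we have
$\tau(t)_*z_i=c_iz_i$, with a number $c_i$ of modulus one that does not
depend on $t$. Put
$$
  Z=Y'(t)-Y(t)+\mu\sum_{i=1}^L\beta_i(t)\,\re(c_iz_i)\,.
$$
As $N$ is fixed, $\|Z\|_r<\delta$ for all $\mu$ below some $\mu_0$,
whatever $U$ and the $c_i$ are. In the coordinates $(\tau(t)^{-1}q,t)$,
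the vector field $f\partial_t+Y(t)+Z$ becomes
$$
  f(t)\,\partial_t+\mu\sum_{i=1}^L\beta_i(t)\,\re z_i\,.
$$
Since $f=\mu$ on $I$, its passage map is $\Psi'$. In the original
coordinates the passage map is therefore $\tau\circ\Psi'$.
\end{proof}

\subsection{Proof of Theorem 2}

Let $G$ be semisimple, and let $D(k)$ be the statement that quasi-periodic
vector fields are dense in $\cX$ for every flat $G$-bundle over $\T^k$. By
Lemma \ref{l:two}, $D(1)$ and $D(2)$ hold. For $k\ge3$, Theorem \ref{th2}
in dimension $k$ implies $D(k)$: take as $X^\circ$ the horizontal lift,
for a flat connection, of a nonzero linear vector field, and use Lemma
\ref{l:flat}. It thus suffices to prove Theorem \ref{th2} in dimension
$k\ge3$ assuming $D(k-1)$. This will also prove $D(k)$ for all $k$.

Let $X\in\cX$. We make a finite number of small perturbations of $X$,
keeping the same name for the result.

\vskip2mm\noindent{\it Step 1: a quasi-periodic slice. }
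Perturb $\omega(X)$ to a rational vector which is not parallel to
$\omega(X^\circ)$. There is a primitive integer covector that vanishes on
$\omega(X)$ and is positive on $\omega(X^\circ)$. After a linear change,
we thus have angles $(\p,t)\in\T^{k-1}\times\T$ in which $\wh X$ is
constant with zero $t$-component, while the $t$-component of
$\omega(X^\circ)$ is positive.

The bundle $Q=\{t=0\}$ is flat. By $D(k-1)$, the restriction $X|_Q$ is
arbitrarily close to a quasi-periodic vector field $Y$. We may assume that
its torus $\cT$ satisfies (\ref{maximal}) and that $Y$ is Diophantine. Add
to $X$ a lift of $\wh Y-\wh X$, where $\wh Y$ is extended to $\wh\cR$
independently of $t$. Then add a small vertical field supported near $Q$.
In this way we obtain $X|_Q=Y$, and $\wh X=\wh Y$ on every level of $t$.

Replace $\p$ by angles on $\T^{k-1}$ in which $\cT$ acts by translations.
After composing them with an element of $GL(k-1,\Z)$, we may assume that
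they are homotopic to the old ones. Similarly, $\wh{X^\circ}$ is constant
in some angles homotopic to $(\p,t)$. The diffeomorphism of $\wh\cR$ that
relates these two systems of angles is homotopic to the identity, so it
lifts to an automorphism of $\cR$. We replace $X^\circ$ by its image,
which does not change the set in Theorem \ref{th2}. Now both $\wh X$ and
$\wh{X^\circ}$ are constant in the angles $(\p,t)$.

\vskip2mm\noindent{\it Step 2: a quasi-periodic slab. }
Using the flow of an invariant lift of $\partial_t$, identify a
neighbourhood of $Q$ with $Q\times(-t_0,t_0)$. There $X$ is a family $X_t$
as in Lemma \ref{l:nf}. Change the identification by the gauge
transformations $B_t$ of that lemma, so that $X_t=Y(t)+t^{r+1}\eta_t$ with
$\eta_t\in\fG$ smooth in $t$. Let $\chi$ be a compactly supported function
equal to one on $[-1,1]$. The vector field $\chi(t/w)\,t^{r+1}\eta_t$ has
$C^r$ norm $O(w)$. Fix a small $w>0$ and subtract it. Then
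$$
  X=Y(t)\in\ft\qquad\text{on } Q\times J,\quad J=[-w,w]\,.
$$

\vskip2mm\noindent{\it Step 3: the drift. }
Choose an invariant lift $V$ of $\partial_t$ which, on $Q\times J$, is the
vector field $\partial_t$ of the product structure. Let $I=[-w/2,w/2]$.
Let $\chi_1$ be a function of $t$ with values in $[0,1]$, supported in the
interior of $J$ and equal to one on $I$. For $0<\mu\le\e$ put
$$
  f=\e-(\e-\mu)\chi_1\,.
$$
Then $f>0$ and $\|fV\|_r\le C\e$, with $C$ independent of $\mu$. Fix $\e$
so small that $fV$ is a small perturbation for all $\mu\le\e$.

Let $\Phi$ be the passage map of $X+\e V$ from $t=w$ to $t=1-w$. By means
of the product structure, we regard it and the return maps to $\{t=-w\}$
as automorphisms of $Q$. Outside $J$ we have $f=\e$, so $\Phi$ is also the
passage map of $X+fV$, for every $\mu$. The return map of $X+\e V$ is
$\Phi\circ\tau_0$, with $\tau_0\in\cT$.

For $s\in[0,1]$, the vector field $(1-s)(X+\e V)+sX^\circ$ has a constant
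reduced vector field with positive $t$-component. Its return map $\Phi_s$
is therefore defined and projects to a translation. Choose a smooth path
$\tau_s$ in $\cT$, starting at $\tau_0$, that projects to the same
translations as $\Phi^{-1}\circ\Phi_s$. Then
$\tau_s^{-1}\circ\Phi^{-1}\circ\Phi_s$ is a smooth path of gauge
transformations starting at the identity. For $s=1$ we find that the
return map of $X^\circ$ is
\begin{equation}\label{target}
  \Phi_1=\Phi\circ\tau\circ\Psi\,,
\end{equation}
with $\tau\in\cT$ and $\Psi$ as in Lemma \ref{l:word}. The maps $\Phi$,
$\tau$ and $\Psi$ are now fixed.

\vskip2mm\noindent{\it Step 4: steering. }
Let $\delta>0$. Apply Lemma \ref{l:control}, with $n=k-1\ge2$, and take
$\mu\le\min(\mu_0,\e)$. We obtain $Z$, with $\|Z\|_r<\delta$, such that
the return map of $X+fV+Z$ is $\Phi\circ\tau\circ\Psi'$. By
(\ref{target}),
$$
  \Phi_1\circ(\Phi\circ\tau\circ\Psi')^{-1}
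  =(\Phi\circ\tau)\circ(\Psi\circ\Psi'^{-1})\circ(\Phi\circ\tau)^{-1}\,.
$$
For small $\delta$ this gauge transformation equals $\exp\zeta$, with
$\|\zeta\|_r\le C\delta$ and $C$ independent of $\delta$ and $\mu$. Apply
Lemma \ref{l:return}.ii on a short interval ending at $-w$. There our
vector field equals $X+\e V$, so the constant in that lemma is also
independent of $\delta$ and $\mu$. A further perturbation of size
$O(\delta)$ thus makes the return map exactly $\Phi_1$.

The resulting vector field satisfies $\dot t=f(t)$. By Lemma
\ref{l:return}.i it equals $cF_*X^\circ$ for some $c>0$ and some
automorphism $F$. Since $\delta$ is arbitrary, this proves the theorem.
\qed

\subsection{Proof of Theorem 1}

{\it i.\ $\implies$ iii.} For semisimple $G$ this is $D(k)$. In general,
write $\g=\mathfrak z\oplus\g'$, with $\mathfrak z$ the center and $\g'$
semisimple, and let $G_z=\exp\mathfrak z$. The $\g'$-component of a
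connection form on $\cR$ is the pull-back of a connection form on the
$G/G_z$-bundle $\cR/G_z$. The connection is flat if and only if this one
is flat and the $\mathfrak z$-component is closed. Let $\theta$ be the
$\mathfrak z$-component of a flat connection on $\cR$. An invariant vector
field $X$ is determined, linearly and continuously, by its projection to
$\cR/G_z$ and by the function $\theta(X):\wh\cR\to\mathfrak z$.

Let $X\in\cX$. By the semisimple case, its projection to $\cR/G_z$ is
arbitrarily close to a quasi-periodic vector field $Y$. Moving $Y$ in the
Lie algebra $\ft$ of its torus, we may assume that $\wh Y$ is nonresonant.
Choose a linear right inverse of the projection $\ft\to\R^k$ whose image
contains $Y$. This image defines a flat connection $\theta'$ on $\cR/G_z$
for which $Y$ is horizontal.

Now approximate $\theta(X)$ by a trigonometric polynomial $\zeta$, in
angles in which $\wh Y$ is constant. By nonresonance, $\zeta$ is the sum
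of a constant and a derivative along $\wh Y$. Hence $\zeta=\eta(\wh Y)$
for a closed $\mathfrak z$-valued one-form $\eta$ on $\wh\cR$. The
invariant vector field determined by $Y$ and $\zeta$ is close to $X$. It
is horizontal for the flat connection with components $\theta-\pi^*\eta$
and $\theta'$, so it is quasi-periodic by Lemma \ref{l:flat}.

\vskip2mm
{\it iii.\ $\implies$ ii.} Move a quasi-periodic vector field inside $\ft$
so that its reduced frequencies become nonresonant. Its flow lies in a
compact group, and is therefore equicontinuous.

\vskip2mm
{\it ii.\ $\implies$ i.} By the Arzel\`a--Ascoli theorem, the closure of
the flow is a compact connected abelian group $\mathcal K$ of equivariant
homeomorphisms. By nonresonance it projects onto the group $\T^k$ of
translations. As in Lemma \ref{l:flat}, it acts freely and the kernel $K$
of this projection embeds in $G$. So $\mathcal K$ is an extension of a Lie
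group by a Lie group, hence a torus. The principal $K$-bundle
$\mathcal K\to\T^k$ is flat, since any splitting of the Lie algebras gives
a flat connection. The map $(\kappa,g)\mapsto\kappa(p_0)g$ induces a
continuous isomorphism of the flat bundle $\mathcal K\times_KG$ with $\cR$.
Continuously isomorphic smooth principal bundles are smoothly isomorphic,
so $\cR$ is flat.

\vskip2mm
It remains to prove the last assertion. Let $(\mathcal U_j)$ be a
countable basis of open sets of $\cX$, and let
$$
  O_j=\{\omega(Y):\ Y\in\mathcal U_j \text{ is quasi-periodic}\}\,.
$$
Each $O_j$ is open, because $Y$ can be moved in $\ft$ and $\ft$ projects
onto $\R^k$. Its boundary is therefore nowhere dense. Let $\Omega$ be the
complement of the union of these boundaries. If $X\in\mathcal U_j$, then
$\omega(X)$ belongs to the closure of $O_j$, by iii.\ and the continuity
of $\omega$. If moreover $\omega(X)\in\Omega$, then $\omega(X)\in O_j$. So
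every neighbourhood of $X$ contains a quasi-periodic vector field with the
same reduced frequencies. \qed

\end{document}
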